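\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Weakly neutral coatings for conducting inclusions \\ of arbitrary shape: existence and sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an inclusion of arbitrary shape, in any dimension $d\ge2$, can be surrounded by a single homogeneous isotropic shell so that its polarization tensor vanishes. This solves a problem of Kang, Li and Sakaguchi, who treated small perturbations of balls. The perturbation of all uniform fields can even be made to decay faster than any prescribed power. For finite positive conductivities, we also determine exactly which pairs of core and shell materials allow every shape to be coated in this way.
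\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a compact connected set of positive measure, whose complement $D^c$ is connected. We call it a \emph{core}. A \emph{coating} of $D$ is a bounded domain $\Omega\supset D$ with smooth connected boundary. Given a uniform field $a\in\R^d$, we consider
\begin{equation}\label{main}
\dv(\sigma\na u_a)=0\ \text{ in }\R^d,\quad u_a-a\cdot x\xrightarrow[|x|\to\infty]{}0,\qquad
\sigma=\begin{cases}k&\text{in }D,\\ s&\text{in }S=\Omega\setminus D,\\ 1&\text{elsewhere.}\end{cases}
\end{equation}
Throughout, $0<s<\infty$ and $k\in[0,\infty]\setminus\{1\}$. When $k=0$ or $k=\infty$, we assume that $D$ is the closure of a Lipschitz domain. The equation is then set in $D^c$, with $\pa_\nu u_a=0$ on $\pa D$ if $k=0$, and with $u_a$ constant on $D$ and of zero total flux if $k=\infty$.

In general, $u_a-a\cdot x$ is of size $|x|^{1-d}$ at infinity. We say that the coating is \emph{neutral to order $N$} if
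\begin{equation}\label{neutral}
u_a(x)-a\cdot x=O(|x|^{1-d-N})\quad\text{for all }a\in\R^d .
\end{equation}
For $N=1$ it is called \emph{weakly neutral}. This means that the polarization tensor of the coated body vanishes. That tensor is the leading signal of a small inclusion in impedance imaging, and it gives the first correction to the effective conductivity of a dilute composite \cite{AK,Mi}.

Concentric balls with a suitable ratio of radii do not perturb uniform fields at all \cite{HS}. Such exact neutrality is very rigid, and leads to balls, or to confocal ellipsoids in an anisotropic matrix. See Milton and Serkov \cite{MS}, Kang and Lee \cite{KLee}, Kang, Lee and Sakaguchi \cite{KLeeS}, and the recent preprint \cite{Conf}. This rigidity motivates the following problem, formulated by Kang, Li and Sakaguchi \cite{KLS2,KLS3} and discussed in the survey \cite{JKLS}:
\begin{center}
\emph{given a core of arbitrary shape, find a weakly neutral coating.}
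\end{center}
The results that we know of fall into three groups.
\begin{itemize}
\item Existence was proved by the implicit function theorem for small perturbations of a disc \cite{KLS2} and of a ball of $\R^3$ \cite{KLS3}. A special class of planar cores, defined by the vanishing of a coefficient of the exterior conformal map, is treated in \cite{JKLS}.
\item Kang and Li \cite{KLi} replace the shell by an imperfect interface with a variable bonding parameter. They obtain weakly neutral planar inclusions under a restriction on the shape.
\item Structures with vanishing polarization tensors of first or higher order were computed numerically, for concentric layers in \cite{AKLL} and for other shapes in \cite{FKL}.
\end{itemize}

We solve the problem for all cores and in all dimensions. The answer is positive if one may choose the material of the shell, and any finite order $N$ can then be reached. If the materials are prescribed, with $0<k<\infty$, it is positive for every core if and only if
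\begin{equation}\label{sharp}
\frac1s-1\ \ge\ (d-1)(k-1)>0\qquad\text{or}\qquad s-1\ \ge\ (d-1)\Big(\frac1k-1\Big)>0 .
\end{equation}
Unlike those of \cite{KLS2,KLS3}, our coatings have long protrusions. We will see that some feature of this kind cannot be avoided: a flat convex core has no convex weakly neutral coating.

\section{Strategy and hypotheses for neutrality}\label{sec:strategy}

It is convenient to allow in \eqref{main} any bounded measurable set $S\subset D^c$. For a harmonic polynomial $g$ and a large ball $B$, we set
\[
\cM_S(a,g)=\int_{\pa B}\big(g\,\pa_\nu u_a-u_a\,\pa_\nu g\big).
\]
For $0<k<\infty$, this equals $\int(\sigma-1)\na u_a\cdot\na g$. Up to non-zero factors, these numbers are the coefficients of the expansion of $u_a-a\cdot x$ in decaying solid harmonics. Hence \eqref{neutral} holds if and only if $\cM_S(a,g)=0$ for all $a$ and all $g$ of degree at most $N$. The \emph{polarization tensor} is the symmetric matrix $M_S$ given by $b\cdot M_Sa=\cM_S(a,b\cdot x)$. We write $\cM_0$ and $M_0$ for the bare core, that is for $S=\emptyset$. It is classical that $M_0$ is positive definite if $k>1$ and negative definite if $k<1$, see \cite{AK}.

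The plan is to cancel $\cM_0$ with a dilute family of ellipsoids of conductivity $s$, whose responses add up at leading order. We then merge them with a thin film around $D$, at the cost of a very small volume. Their volumes are left free until the end, and are used to remove all errors.

Let us see which tensors can be produced in this way. We denote by $\Gamma$ the orthogonal projection of $L^2(\R^d)^d$ onto gradients, with symbol $\xi\otimes\xi/|\xi|^2$. If $E$ is an ellipsoid and $b\in\R^d$, then $\Gamma(1_Eb)=L_Eb$ in $E$, where the depolarization matrix $L_E$ is positive and has trace one \cite{Mi}. Therefore, with $Q_E=(I+(s-1)L_E)^{-1}$,
\begin{equation}\label{ellipsoid}
p=(s-1)1_E\,Q_Ea\qquad\text{solves}\qquad p=(s-1)1_E\,(a-\Gamma p).
\end{equation}
For spheroids with unit axis $n$, the matrix $L_E$ tends to $n\otimes n$ in the limit of a plate, and to $(I-n\otimes n)/(d-1)$ in the limit of a needle. We use plates if $s<1$ and needles if $s>1$. In both cases, for some $c_s>0$,
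\begin{equation}\label{gamma}
Q_E\to c_s\big(I+\gamma\,n\otimes n\big),\qquad
\gamma=\gamma(s):=\begin{cases}1/s-1&\text{if }s<1,\\ (s-1)/(d-1)&\text{if }s>1.\end{cases}
\end{equation}

Our first hypothesis is
\begin{equation}\label{H1}\tag{H1}
(k-1)(s-1)<0 .
\end{equation}
It is necessary for weak neutrality, see \eqref{quadratic} below. It makes $P:=M_0/(1-s)$ positive definite. The second one bounds the anisotropy of the core:
\begin{equation}\label{H2}\tag{H2}
\alpha(D,k):=\frac{\tr P}{\lambda_{\min}(P)}-d\ <\ \gamma(s).
\end{equation}
The number $\alpha(D,k)$ does not depend on $s$, while $\gamma(s)\to\infty$ as $s\to0$ and as $s\to\infty$. Thus, \emph{for every core, \eqref{H1}-\eqref{H2} hold for all small $s$ if $k>1$, and for all large $s$ if $k<1$.}

\begin{theorem}\label{thm:order}
Under \eqref{H1}-\eqref{H2}, for every $N\ge1$, the core $D$ has a coating $\Omega$ that is neutral to order $N$. If $D$ is the closure of a smooth domain, $\overline\Omega$ can be taken diffeomorphic to $D$.
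\end{theorem}

For $N=1$, one can stay within the class of radial graphs.

\begin{theorem}\label{thm:star}
Assume \eqref{H1}-\eqref{H2}, and that $D$ is star-shaped with respect to the origin. Then $D$ has a weakly neutral coating $\{r\omega:\ |\omega|=1,\ 0\le r<f(\omega)\}$, with $f$ smooth and positive.
\end{theorem}

Our last theorem gives the threshold for prescribed materials.

\begin{theorem}\label{thm:sharp}
Let $0<k<\infty$, $k\neq1$. The following are equivalent.
\begin{description}
\item[i)] For every $N\ge1$, every core has a coating that is neutral to order $N$.
\item[ii)] For every smooth convex core, there is a bounded measurable $S\subset D^c$ with $M_S=0$.
\item[iii)] The pair $(k,s)$ satisfies \eqref{sharp}.
\end{description}
\end{theorem}

Several of our tools are borrowed. Summing one-body fields and bounding the remainder by an energy estimate is a standard technique for dilute media, see for instance G\'erard-Varet \cite{GV}. Tuning small obstacles by a fixed point argument, in order to cancel finitely many coefficients, was done for waveguides by Chesnel and Nazarov \cite{CN}. The bounds on $M_0$ recalled in Paragraph \ref{sec:sharp} are known \cite{Lip,CV}. The necessity of \eqref{sharp} requires similar bounds for a shell that interacts with the core. For these we use a weighted form of the translation method \cite{Mi}.

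\section{Proofs}

\subsection{Proof of Theorem \ref{thm:order}}

We regard the core as part of the background medium. For a harmonic polynomial $g$, let $v_g$ be the solution with the bare core such that $v_g-g\to0$ at infinity. It is linear in $g$, and $\na(v_g-g)\in L^2(D^c)$. We write $v_a$ when $g=a\cdot x$. Let
\[
\cE(w)=\int_{D^c}|\na w|^2+k\int_D|\na w|^2 ,
\]
for functions $w\in H^1_{loc}(\R^d)$ with $\na w\in L^2$. If $k=\infty$, we require $w$ to be constant on $D$ and drop the last term. Fields on $D^c$ are extended by zero. For $q\in L^2(D^c)^d$, we set $Kq=\na w|_{D^c}$, where $w$ is a maximizer in
\begin{equation}\label{defK}
\langle q,Kq\rangle=\max_w\Big(2\int q\cdot\na w-\cE(w)\Big).
\end{equation}
The operator $K$ is self-adjoint on $L^2(D^c)^d$, with $0\le K\le1$. The same is true of $T_S=1_SK1_S$ on $L^2(S)^d$. Finally, we introduce the polarization of the shell,
\[
p_a[S]=(s-1)1_S\na u_a .
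\]
We need three lemmas, which are proved at the end of this paragraph.

\begin{lemma}\label{lem:basic}
One has $\na u_a=\na v_a-Kp_a[S]$ in $D^c$, and
\begin{equation}\label{recip}
\cM_S(a,g)=\cM_0(a,g)+\int p_a[S]\cdot\na v_g .
\end{equation}
Moreover, for all $q\in L^2(D^c)^d$, with $C$ independent of $S$,
\begin{align}
\|Kq-\Gamma q\|_{L^2(D^c)}&\le C\|\Gamma q\|_{L^2(D)},\label{compare}\\
\|p_a[S]-q\|_{L^2}&\le C\big\|(s-1)1_S(\na v_a-Kq)-q\big\|_{L^2}.\label{stab}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:dilute}
Consider a sequence of families of ellipsoids $E_1,\dots,E_J$, with $J$ fixed and with bounded volumes. Assume that for all $i$ and all $\rho>0$,
\[
\Big|\Big\{x\in E_i:\ \dist\Big(x,\,D\cup\bigcup_{j\ne i}E_j\Big)<\rho\Big\}\Big|\to0 .
\]
Let $S=\bigcup_jE_j\setminus D$. Then $p_a[S]-(s-1)\sum_j1_{E_j}Q_{E_j}a\to0$ in $L^2(\R^d)$.
\end{lemma}

\begin{lemma}\label{lem:cont}
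Let $Z$ be a compact metric space, and let $S_z\subset D^c$, $z\in Z$, be bounded sets such that $z\mapsto1_{S_z}$ is continuous in $L^1$. Then $z\mapsto p_a[S_z]$ is continuous in $L^2$, and
\[
\sup\big\{\|p_a[S]-p_a[S_z]\|_{L^2}:\ z\in Z,\ |S\triangle S_z|\le\delta\big\}\xrightarrow[\delta\to0]{}0 .
\]
\end{lemma}

We also use an elementary fact. Suppose that, in a finite dimensional space $X$, a point $\ell_*$ is interior to the convex cone generated by a set $A$. Then there are $\ell_1,\dots,\ell_J\in A$ such that
\begin{equation}\label{span}
\ell_1,\dots,\ell_J\ \text{ span }X,\qquad \ell_*=\sum_jm_j^*\ell_j\ \text{ for some }m_1^*,\dots,m_J^*>0 .
\end{equation}
Indeed, take a small simplex around $\ell_*$, and finitely many $\ell_j\in A$ that generate its vertices. They also generate $\ell_*-\eta\sum_j\ell_j$ for small $\eta>0$, which gives \eqref{span}. Note that \eqref{span} persists under small perturbations of the $\ell_j$.

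\medskip\noindent
\textbf{Step 1: the limit problem.} Let $\mathcal C$ be the convex cone of symmetric matrices generated by the $I+\gamma\,n\otimes n$, $|n|=1$. Let $\lambda_i$ and $n_i$ be the eigenvalues and orthonormal eigenvectors of $P$, and let $t=\tr P/(d+\gamma)$. Then
\[
P=\sum_i\frac{\lambda_i-t}{\gamma}\,(I+\gamma\,n_i\otimes n_i),
\]
and \eqref{H2} says that $\lambda_i>t$ for all $i$. This condition is open, so that $P$ is interior to $\mathcal C$.

Let $V$ be the space of vector fields $g=(g_1,\dots,g_d)$ whose components are harmonic polynomials of degree at most $N$, with $g(0)=0$ and $\na g(0)$ symmetric. Let $X$ be its dual, endowed with a Euclidean norm. For an ellipsoid $E$ of unit volume centered at the origin, and for $|y|=1$, we define elements of $X$ by
\[
\ell_{E,y}(g)=Q_E:\na g(y),\qquad \ell_*(g)=P:\na g(0).
\]
We claim that $\ell_*$ is interior to the convex cone generated by the $\ell_{E,y}$. Otherwise, there is $g\in V\setminus\{0\}$ with $\ell_*(g)\le0$ and $\ell_{E,y}(g)\ge0$ for all $E$ and $y$. Let $e$ be the symmetric part of $\na g$. By \eqref{gamma}, $Q:e(y)\ge0$ for all $Q\in\mathcal C$ and $|y|=1$. As $P$ is interior to $\mathcal C$, this gives $P:e(y)\ge c|e(y)|$ for some $c>0$. The entries of $e$ are harmonic, so the mean of $P:e$ over the unit sphere is $\ell_*(g)\le0$. Hence $e$ vanishes on the sphere, and thus everywhere. It follows that $g$ is an infinitesimal rigid motion, and $g=0$ by definition of $V$. This proves the claim.

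We can therefore fix $\ell_j=\ell_{E^j,y_j}$, $1\le j\le J$, satisfying \eqref{span}. After a small perturbation, the $y_j$ are distinct. There are then a closed ball $Z=\{|z|\le r\}$ of $X$, $r>0$, and affine functions $m_j:Z\to(0,\infty)$ such that
\begin{equation}\label{mz}
(s-1)\Big(\sum_jm_j(z)\,\ell_j-\ell_*\Big)=z\qquad\text{for all }z\in Z .
\end{equation}

\medskip\noindent
\textbf{Step 2: distant ellipsoids.} For $R$ large, we set
\[
E_j(z)=Ry_j+m_j(z)^{1/d}E^j,\qquad S_z=\bigcup_jE_j(z).
\]
For $g\in V$, let $g^R(x)=R\,g(x/R)$. We define $F_R(S)\in X$ by
\[
F_R(S)(g)=\sum_{i=1}^d\cM_S(e_i,g_i^R),
\]
where $(e_i)$ is the canonical basis. The map $g\mapsto g^R$ is a bijection of $V$. Moreover, the sum $\sum_i\cM_S(e_i,g_i)$ always vanishes on infinitesimal rigid motions, because $M_S$ is symmetric. Hence $F_R(S)=0$ implies \eqref{neutral}.

Let $R\to\infty$. The polynomials $g_i^R$ converge to $\na g_i(0)\cdot x$, so that
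\[
\sum_i\cM_0(e_i,g^R_i)\to M_0:\na g(0)=-(s-1)\,\ell_*(g).
\]
For the same reason, $\na(v_{g_i^R}-g_i^R)$ converges in $L^2(D^c)$. As $S_z$ goes to infinity, its norm in $L^2(S_z)$ tends to zero. Also, $\na g_i^R\to\na g_i(y_j)$ uniformly on $E_j(z)$. Lemma \ref{lem:dilute} applies along any sequence of pairs $(R,z)$ with $R\to\infty$. Combining it with \eqref{recip} and \eqref{mz}, we obtain $F_R(S_z)\to z$ uniformly on $Z$.

Take $\rho$ such that $E_j(z)\subset B(Ry_j,\rho)$ for all $j$ and $z$. We now fix $R$ so large that the balls $B(Ry_j,2\rho)$ and $D$ are pairwise disjoint and contained in $B(0,2R)$, and that
\begin{equation}\label{half}
|F_R(S_z)-z|\le r/2\qquad\text{for all }z\in Z .
\end{equation}

\medskip\noindent
\textbf{Step 3: a smooth connected shell.} Let $\psi_j\in C_c^\infty(B(Ry_j,2\rho))$ be equal to $1$ on $B(Ry_j,\rho)$. Let $\Phi_z$ be the time one flow of the vector field
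\[
\frac1d\sum_j\log\frac{m_j(z)}{m_j(0)}\ \psi_j(x)\,(x-Ry_j).
\]
It is a diffeomorphism, depending smoothly on $z$. It is the identity on $D$ and outside $B(0,2R)$, and it maps $E_j(0)$ onto $E_j(z)$.

Let $\delta>0$. Since $D$ and $D^c$ are connected, every neighborhood of $D$ contains a coating $D'$: one takes a small smooth connected neighborhood of $D$ and fills in its holes. We choose $D'$ with $|D'\setminus D|<\delta/2$, and with closure disjoint from $\overline{S_0}$. We then attach the ellipsoids $E_j(0)$ to $D'$, one after the other, by thin tubes around arcs in $B(0,2R)$, and we round the corners. This boundary connected sum with $J$ balls is a coating $\Omega_0\subset B(0,2R)$, with
\[
\Omega_0\supset D\cup S_0,\qquad |\Omega_0\setminus(D\cup S_0)|<\delta ,
\]
and $\overline{\Omega_0}$ is diffeomorphic to $\overline{D'}$. If $D$ is smooth, we take for $D'$ a parallel neighborhood, so that $\overline{\Omega_0}$ is diffeomorphic to $D$.

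The sets $\Omega_z=\Phi_z(\Omega_0)$ are coatings, and $|(\Omega_z\setminus D)\triangle S_z|\le C\delta$, with $C$ independent of $z$ and $\delta$. By Lemma \ref{lem:cont} and \eqref{recip}, the map $z\mapsto z-F_R(\Omega_z\setminus D)$ is continuous. By the same lemma and \eqref{half}, it sends $Z$ into itself if $\delta$ is small. Brouwer's theorem provides $z$ with $F_R(\Omega_z\setminus D)=0$, and the theorem follows. \qed

\medskip\noindent
\textbf{Proof of Lemma \ref{lem:basic}.} Let $p=p_a[S]$ and $w=u_a-v_a$, and denote by $\cE(\cdot,\cdot)$ the bilinear form of $\cE$. Subtracting the weak formulations gives $\cE(w,\varphi)=-\int p\cdot\na\varphi$ for all admissible $\varphi$. This means that $\na w=-Kp$ in $D^c$.

The functions $w$ and $v_g-g$ are harmonic and $O(|x|^{1-d})$ near infinity. Hence
\[
\cM_S(a,g)-\cM_0(a,g)=\int_{\pa B}(g\,\pa_\nu w-w\,\pa_\nu g)=\int_{\pa B}(v_g\,\pa_\nu w-w\,\pa_\nu v_g).
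\]
Let $\cE_B$ be the form $\cE$ restricted to $B$. By Green's formula,
\[
\int_{\pa B}v_g\,\pa_\nu w=\cE_B(w,v_g)+\int p\cdot\na v_g,\qquad \int_{\pa B}w\,\pa_\nu v_g=\cE_B(v_g,w),
\]
and \eqref{recip} follows.

To prove \eqref{compare}, let now $w$ be a maximizer in \eqref{defK}, and write $\Gamma q=\na w_0$. If $k<\infty$,
\[
\cE(w-w_0,\varphi)=(1-k)\int_D\na w_0\cdot\na\varphi .
\]
For $k>0$, we take $\varphi=w-w_0$. For $k=0$, we take for $\varphi$ an extension of $(w-w_0)|_{D^c}$ with $\|\na\varphi\|_{L^2(D)}\le C\|\na\varphi\|_{L^2(D^c)}$. If $k=\infty$, then $\na w$ is the orthogonal projection of $\na w_0$ onto the gradients that vanish on $D$. Thus $\|\na(w-w_0)\|_{L^2}\le\|\na\varphi\|_{L^2}$ for any extension $\varphi$ of $w_0|_D$, and we choose one with $\|\na\varphi\|_{L^2}\le C\|\na w_0\|_{L^2(D)}$.

Finally, let $h$ be the field on the right-hand side of \eqref{stab}. The difference $\pi=p-q$ satisfies $\pi+(s-1)1_SK\pi=h$. So $\pi=h$ outside $S$, and
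\[
\big(1+(s-1)T_S\big)(1_S\pi)=1_Sh-(s-1)1_SK(1_{S^c}h).
\]
As $1+(s-1)T_S\ge\min(1,s)$, we get \eqref{stab}. \qed

\medskip\noindent
\textbf{Proof of Lemma \ref{lem:dilute}.} The fields $p_j=(s-1)1_{E_j}Q_{E_j}a$ are bounded in $L^1\cap L^\infty$. Let $A_i=D\cup\bigcup_{j\ne i}E_j$, which has bounded measure. We split $p_i$ into its part at distance less than $\rho$ from $A_i$ and the rest. The first part tends to zero in $L^2$. The image of the second one by $\Gamma$ is $O(\rho^{-d})$ on $A_i$, because the kernel of $\Gamma$ is $O(|x|^{-d})$. As $\rho$ is arbitrary,
\begin{equation}\label{inter}
\|\Gamma p_i\|_{L^2(A_i)}\to0 .
\end{equation}

We apply \eqref{stab} with $q=1_{D^c}\sum_jp_j$. Since $|E_j\cap D|\to0$, we have $q-\sum_jp_j\to0$ in $L^2$. By \eqref{compare} and \eqref{inter}, $Kq-\sum_j\Gamma p_j\to0$ in $L^2(D^c)$. Moreover $\|\na v_a-a\|_{L^2(S)}\to0$, because $|S\cap B|\to0$ for every ball $B$. It remains to show that
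\[
(s-1)\Big(a-\sum_j\Gamma p_j\Big)-\sum_jp_j\to0\qquad\text{in }L^2(S).
\]
At points that belong to a single $E_j$, this field equals $-(s-1)\sum_{i\ne j}\Gamma p_i$ by \eqref{ellipsoid}, and we use \eqref{inter}. The other points of $S$ form a set of vanishing measure, contained in every $A_i$. There we use \eqref{inter} and the $L^\infty$ bound on the $p_j$. \qed

\medskip\noindent
\textbf{Proof of Lemma \ref{lem:cont}.} Let $u^z$ be the solution associated with $S_z$. Taking $q=p_a[S_z]$ in \eqref{stab} yields
\[
\|p_a[S]-p_a[S_z]\|_{L^2}\le C\|\na u^z\|_{L^2(S\triangle S_z)} .
\]
This gives the continuity. The fields $\na u^z-a=\na v_a-a-Kp_a[S_z]$ then form a compact subset of $L^2(D^c)^d$. Hence the functions $|\na u^z|^2$ are equi-integrable, which gives the second statement. \qed

\subsection{Proof of Theorem \ref{thm:star}}

This time, all ellipsoids are centered at the origin, and they decouple because they are thin. Since $P$ is interior to $\mathcal C$, we can find $Q_j=c_s(I+\gamma\,n_j\otimes n_j)$, $1\le j\le J$, satisfying \eqref{span} in the space of symmetric matrices, with $\ell_*=P$. We may assume that the lines $\R n_j$ are distinct. There are a closed ball $Z=\{|z|\le r\}$ of symmetric matrices and positive affine functions $m_j$ on $Z$ such that
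\[
M_0+(s-1)\sum_jm_j(z)\,Q_j=z .
\]
Let $E_j(z)$ be the spheroid with center $0$, axis $n_j$, volume $m_j(z)$ and aspect ratio $\tau\gg1$. It is oblate if $s<1$ and prolate if $s>1$. We set $S_z=\bigcup_jE_j(z)\setminus D$.

Let us check the hypothesis of Lemma \ref{lem:dilute} as $\tau\to\infty$. The spheroid $E_j(z)$ stays within a bounded distance of the subspace $V_j$, where $V_j=n_j^\perp$ if $s<1$ and $V_j=\R n_j$ if $s>1$. For $i\ne j$, there is a unit vector $e$ orthogonal to $V_j$ but not to $V_i$. The $\rho$-neighborhood of $D\cup E_j(z)$ lies in a fixed slab $\{|x\cdot e|\le C_\rho\}$. The width of $E_i(z)$ in the direction $e$ tends to infinity, so the fraction of its volume in this slab tends to zero.

Lemma \ref{lem:dilute} thus applies, and $\|\na v_b-b\|_{L^2(S_z)}\to0$ for all $b\in\R^d$. By \eqref{recip} and \eqref{gamma}, $M_{S_z}\to z$ uniformly on $Z$. We fix $\tau$ such that $|M_{S_z}-z|\le r/2$ on $Z$.

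The radial function $f_D(\omega)=\max\{t\ge0:t\omega\in D\}$ is bounded and upper semicontinuous. It can thus be approximated in $L^1$ by uniformly bounded smooth functions $f_0>f_D$. Let $f_{j,z}$ be the radial function of $E_j(z)$, and let $\Omega_z$ be the coating with smooth radial function
\[
f_z=\Big(f_0^{\,m}+\sum_jf_{j,z}^{\,m}\Big)^{1/m}.
\]
As $m\to\infty$, $f_z$ tends to $\max(f_0,f_{1,z},\dots,f_{J,z})$, uniformly in $\omega$ and $z$. Choosing $f_0$ and then $m$, we make $\sup_z|(\Omega_z\setminus D)\triangle S_z|$ as small as we wish, with all $\Omega_z$ in a fixed ball. By Lemma \ref{lem:cont} and \eqref{recip}, $z\mapsto z-M_{\Omega_z\setminus D}$ is then a continuous map of $Z$ into itself. A fixed point gives the desired coating. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Condition \eqref{sharp} amounts to \eqref{H1} together with
\begin{equation}\label{H3}\tag{H3}
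\gamma(s)\ \ge\ \alpha_*(k):=\begin{cases}(d-1)(k-1)&\text{if }k>1,\\ 1/k-1&\text{if }k<1.\end{cases}
\end{equation}
By Lemma \ref{lem:basic}, $\na u_a=(1+(s-1)T_S)^{-1}\na v_a$ in $S$, so that
\begin{equation}\label{quadratic}
a\cdot M_Sa=a\cdot M_0a+(s-1)\big\langle\na v_a,\,(1+(s-1)T_S)^{-1}\na v_a\big\rangle_{L^2(S)} .
\end{equation}
In particular, $M_S=0$ implies \eqref{H1}. We shall use the convexity inequalities
\begin{equation}\label{convex}
1+(1-c)t\ \le\ \frac1{1+(c-1)t}\ \le\ 1+\Big(\frac1c-1\Big)t,\qquad c>0,\quad 0\le t\le1,
\end{equation}
and the identity
\begin{equation}\label{trace}
\sum_{i=1}^d\langle1_Ae_i,\Gamma(1_Ae_i)\rangle=|A|,
\end{equation}
which holds because the symbol of $\Gamma$ has trace one. Clearly, i) implies ii).

\medskip\noindent
\textbf{From iii) to i).} By Theorem \ref{thm:order}, it is enough to show that $\alpha(D,k)<\alpha_*(k)$ for every core. Let $T=1_D\Gamma1_D$ and $P_0=M_0/((k-1)|D|)$, which is a positive multiple of $P$. Since $\na v_a=a-(k-1)\Gamma(1_D\na v_a)$,
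\[
a\cdot P_0a=|D|^{-1}\big\langle a,(1+(k-1)T)^{-1}a\big\rangle_{L^2(D)} .
\]
We have $0\le T\le1$. Moreover $\langle a,Ta\rangle=\|\Gamma(1_Da)\|_{L^2}^2>0$ for $a\ne0$, because $a\cdot\na1_D\neq0$.

If $k>1$, \eqref{convex} gives $k^{-1}I\le P_0<I$. Hence $\tr P_0/\lambda_{\min}(P_0)<1+(d-1)k=d+\alpha_*(k)$. If $k<1$, \eqref{convex} and \eqref{trace} give $P_0>I$ and $\tr P_0\le d+\alpha_*(k)$. In both cases $\alpha(D,k)<\alpha_*(k)$.

\medskip\noindent
\textbf{From ii) to iii).} We write $x=(x',x_d)$, and consider the flat smooth convex cores
\[
D_\eps=\big\{|x'|^{2m}+(x_d/\eps)^{2m}\le1\big\},\qquad \eps=1/m,\quad m\in\mathbb N,\quad m\to\infty .
\]
They are contained in the cylinders $\{|x'|\le1,\ |x_d|\le\eps\}$, and fill them up to a volume $o(\eps)$.

\begin{lemma}\label{lem:thin}
Let $\sigma_\eps(x)=\tilde\sigma_\eps(x',x_d/\eps)$ take its values in $\{1,k,s\}$, where the family $\tilde\sigma_\eps-1$ has uniformly bounded support and is precompact in $L^2$. The solution $u$ with conductivity $\sigma_\eps$ and applied field $a$ satisfies
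\[
\big\|\na u-(a',a_d/\sigma_\eps)\big\|_{L^2(\R^d)}=o(\sqrt\eps).
\]
\end{lemma}

\begin{proof}
Let $q=(\sigma_\eps-1)(a',a_d/\sigma_\eps)$ and $h=\Gamma q-q_de_d$. After rescaling $x_d$, the fields $q$ form a precompact family of $L^2$, and the symbol of $\Gamma$ converges boundedly and almost everywhere to $e_d\otimes e_d$. Hence $\|h\|_{L^2}=o(\sqrt\eps)$. The gradient field $G=a-\Gamma q$ satisfies
\[
G=(a',a_d/\sigma_\eps)-h,\qquad \sigma_\eps G=(a+q-\Gamma q)-(\sigma_\eps-1)h .
\]
As $a+q-\Gamma q$ is divergence free, the energy estimate gives $\|\na u-G\|_{L^2}\le C\|h\|_{L^2}$.
\end{proof}

Assume that for each core $D=D_\eps$ there is a set $S=S_\eps$ with $M_S=0$. Then \eqref{H1} holds. Lemma \ref{lem:thin}, applied to the bare core, gives
\[
M_0=(k-1)|D|\,\diag(1,\dots,1,1/k)+o(\eps),\qquad \|\na v_a-a\|_{L^2(D^c)}=o(\sqrt\eps).
\]
The operator $(1+(s-1)T_S)^{-1}$ lies between $\min(1,1/s)$ and $\max(1,1/s)$. We first deduce from \eqref{quadratic} that
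\begin{equation}\label{volume}
c\,\eps\le|S|\le C\eps .
\end{equation}
We may then replace $\na v_a$ by $a$ in \eqref{quadratic}, with an error $o(\eps)$. Define a symmetric matrix $Q$ and numbers $t_i\in[0,1]$ by
\[
a\cdot Qa=|S|^{-1}\big\langle a,(1+(s-1)T_S)^{-1}a\big\rangle_{L^2(S)},\qquad t_i=|S|^{-1}\langle e_i,T_Se_i\rangle_{L^2(S)} .
\]
Along a subsequence, we obtain
\begin{equation}\label{Qlim}
Q\to\lambda\,\diag(1,\dots,1,1/k)\qquad\text{for some }\lambda>0 .
\end{equation}

\emph{Case $s<1<k$.} Here $Q\ge I$, so that $\lambda\ge k$. As $k>1$, formula \eqref{defK} shows that $\langle q,Kq\rangle\le\langle q,\Gamma q\rangle$. Hence $\sum_it_i\le1$ by \eqref{trace}, and $\tr Q\le d+\gamma$ by \eqref{convex}. In the limit, $k(d-1)+1\le d+\gamma$, which is \eqref{H3}.

\smallskip
\emph{Case $k<1<s$.} Here $Q\le I$, so that $\lambda\le k$. The comparison between $K$ and $\Gamma$ now goes the wrong way. We claim that the tangential directions still satisfy
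\begin{equation}\label{tangential}
\limsup_{\eps\to0}\ \sum_{i<d}t_i\le1 .
\end{equation}
Jensen's inequality for the spectral measures of $T_S$ gives
\[
\frac1{d-1}\sum_{i<d}Q_{ii}\ \ge\ \Big(1+\frac{s-1}{d-1}\sum_{i<d}t_i\Big)^{-1}.
\]
With \eqref{Qlim} and \eqref{tangential}, this yields $k\ge\lambda\ge(1+\gamma)^{-1}$, which is \eqref{H3}.

It remains to prove \eqref{tangential}. It is trivial for $d=2$, so let $d\ge3$. By \eqref{defK} and density,
\begin{equation}\label{sup}
|S|\sum_{i<d}t_i=\sup_w\Big(2\int_S\dv' w-\int\sigma_0|\na w|^2\Big),
\end{equation}
where $w$ ranges over $C_c^\infty(\R^d)^{d-1}$, $\dv'w=\sum_{i<d}\pa_iw_i$, and $\sigma_0$ is the conductivity of the bare core. Fix $0<\delta<1$. Let $\zeta(x')\in[0,1]$ be a smooth cut-off, equal to $1$ for $|x'|\le1$ and to $0$ for $|x'|\ge1+\delta$. The weight
\[
\theta(x)=1-(1-k)\,\zeta(x')\,1_{\{|x_d|\le\eps\}}
\]
satisfies $k\le\theta\le\sigma_0$. It is smooth in $x'$, and $\na'\theta$ is bounded by $C_\delta$ and supported in a set of measure $O(\eps)$. We have
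\[
(\dv'w)^2=\sum_{i,j<d}\pa_iw_j\,\pa_jw_i+\sum_{i,j<d}\pa_i\big(w_i\,\pa_jw_j-w_j\,\pa_jw_i\big),
\]
and the first sum is at most $|\na w|^2$. We multiply by $\theta$ and integrate by parts, in the variables $x'$ only. By the H\"older and Sobolev inequalities,
\[
\int\theta\,(\dv'w)^2\le\int\sigma_0|\na w|^2+C\|\na'\theta\|_{L^d}\|w\|_{L^{\frac{2d}{d-2}}}\|\na w\|_{L^2}
\le\big(1+C_\delta\,\eps^{1/d}\big)\int\sigma_0|\na w|^2 .
\]
We insert this in \eqref{sup} and maximize pointwise over the value of $\dv'w$:
\[
|S|\sum_{i<d}t_i\le\big(1+C_\delta\,\eps^{1/d}\big)\int_S\frac1\theta .
\]
Since $S$ does not meet $D_\eps$,
\[
\int_S\frac1\theta\le|S|+\frac1k\,\big|\{\theta<1\}\setminus D_\eps\big|\le|S|+C\eps\,(\delta+o(1)).
\]
We divide by $|S|$ and use \eqref{volume}. Letting $\eps\to0$ and then $\delta\to0$ gives \eqref{tangential}. \qed

\section{Further comments on the hypotheses}

We first comment on \eqref{H2}. If $D$ is invariant under a group of isometries that acts irreducibly on $\R^d$, then $M_0$ is a multiple of the identity and $\alpha(D,k)=0$. This covers cubes, regular simplices and regular polygons. For such cores, the necessary condition \eqref{H1} is also sufficient, at every order $N$. For $0<k<\infty$, the argument of Lemma \ref{lem:cont} shows that $M_0$ depends continuously on $1_D\in L^1$. So, given $k$ and $s$ satisfying \eqref{H1}, Theorem \ref{thm:order} applies to all cores that are close in measure to one of these shapes, or to a ball. No closeness of the boundaries is needed.

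The proof of Theorem \ref{thm:sharp} shows that flat cores are the hardest to coat. In the plane, the resulting condition \eqref{sharp} reads $ks\le1<k$ or $k<1\le ks$. In space it is more demanding: for $k=3$, every core can be coated if and only if $s\le1/5$.

Flat cores also show that star-shaped cannot be replaced by convex in Theorem \ref{thm:star}.

\begin{proposition}
Let $0<k,s<\infty$, $k\ne1$. For $\eps$ small enough, the core $D_\eps$ has no convex weakly neutral coating.
\end{proposition}

\begin{proof}
Suppose that such coatings $\Omega_\eps$ exist along a sequence $\eps\to0$, and let $S=\Omega_\eps\setminus D_\eps$. Then \eqref{H1} and \eqref{volume} hold. After dilating $x_d$ by $1/\eps$, the $\Omega_\eps$ are convex sets of bounded volume that contain a fixed ball. They are therefore uniformly bounded, and their indicator functions are precompact in $L^2$ by Blaschke's theorem. Lemma \ref{lem:thin} thus applies to the coated body. The conditions $e_1\cdot M_Se_1=e_d\cdot M_Se_d=0$ become
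\[
(k-1)|D_\eps|+(s-1)|S|=o(\eps),\qquad \frac{k-1}k\,|D_\eps|+\frac{s-1}s\,|S|=o(\eps).
\]
Eliminating $|S|$ gives $(k-1)(1-s/k)=0$, which contradicts \eqref{H1}.
\end{proof}

Finally, the coatings of Theorem \ref{thm:order} depend on $N$, and we have no bound on their size as $N$ grows. The theorem is thus compatible with the rigidity of exactly neutral inclusions \cite{KLee,KLeeS,Conf}. It shows that this rigidity cannot be detected by any finite number of the multipoles induced by uniform fields.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AK} H.~Ammari and H.~Kang. \emph{Polarization and Moment Tensors}. Springer, 2007.

\bibitem{AKLL} H.~Ammari, H.~Kang, H.~Lee and M.~Lim. Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: the conductivity problem. \emph{Comm. Math. Phys.}, 317, 2013.

\bibitem{CV} Y.~Capdeboscq and M.~S. Vogelius. Optimal asymptotic estimates for the volume of internal inhomogeneities in terms of multiple boundary measurements. \emph{M2AN Math. Model. Numer. Anal.}, 37, 2003.

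\bibitem{CN} L.~Chesnel and S.~A. Nazarov. Team organization may help swarms of flies to become invisible in closed waveguides. \emph{Inverse Probl. Imaging}, 10, 2016.

\bibitem{FKL} T.~Feng, H.~Kang and H.~Lee. Construction of GPT-vanishing structures using shape derivative. \emph{J. Comput. Math.}, 35, 2017.

\bibitem{GV} D.~G\'erard-Varet. A simple justification of effective models for conducting or fluid media with dilute spherical inclusions. arXiv preprint, 2019.

\bibitem{HS} Z.~Hashin and S.~Shtrikman. A variational approach to the theory of the effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.}, 33, 1962.

\bibitem{JKLS} Y.-G. Ji, H.~Kang, X.~Li and S.~Sakaguchi. Neutral inclusions, weakly neutral inclusions, and an over-determined problem for confocal ellipsoids. In \emph{Geometric Properties for Parabolic and Elliptic PDE's}, Springer INdAM Series, 2021.

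\bibitem{KLee} H.~Kang and H.~Lee. Coated inclusions of finite conductivity neutral to multiple fields in two-dimensional conductivity or anti-plane elasticity. \emph{European J. Appl. Math.}, 25, 2014.

\bibitem{KLeeS} H.~Kang, H.~Lee and S.~Sakaguchi. An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 16, 2016.

\bibitem{KLi} H.~Kang and X.~Li. Construction of weakly neutral inclusions of general shape by imperfect interfaces. \emph{SIAM J. Appl. Math.}, 79, 2019.

\bibitem{KLS3} H.~Kang, X.~Li and S.~Sakaguchi. Polarization tensor vanishing structure of general shape: existence for small perturbations of balls. \emph{Asymptot. Anal.}, 125, 2021.

\bibitem{KLS2} H.~Kang, X.~Li and S.~Sakaguchi. Existence of weakly neutral coated inclusions of general shape in two dimensions. \emph{Appl. Anal.}, 101, 2022.

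\bibitem{Lip} R.~Lipton. Inequalities for electric and elastic polarization tensors with applications to random composites. \emph{J. Mech. Phys. Solids}, 41, 1993.

\bibitem{Mi} G.~W. Milton. \emph{The Theory of Composites}. Cambridge University Press, 2002.

\bibitem{MS} G.~W. Milton and S.~K. Serkov. Neutral coated inclusions in conductivity and anti-plane elasticity. \emph{Proc. R. Soc. Lond. A}, 457, 2001.

\bibitem{Conf} A characterization of confocal ellipsoids by Newtonian potentials and neutral inclusion problem. Preprint, arXiv:2612.29029, 2026.

\end{thebibliography}
}

\end{document}
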